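\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\cone}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\Large\textbf{Blow-up of a stable stochastic differential equation:\\ a short proof by backward integration}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leimbach and Scheutzow showed that the local flow of the complex SDE
$\dd Z=(Z^n+F(Z))\,\dd t+\sigma\,\dd B$ blows up almost surely, even when each fixed initial condition almost surely has a global solution. We give a short proof of their theorem. We prescribe a large value of the solution and integrate backwards in time. One estimate and the intermediate value theorem then produce the required initial condition.
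\end{abstract}

\section{Introduction}

This note concerns the stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
\dd Z_t=\bigl(Z_t^n+F(Z_t)\bigr)\dd t+\sigma\,\dd B_t
\end{equation}
in the complex plane. Here $n\ge2$ is an integer, $\sigma\ge0$, and $B$ is a complex Brownian motion on $(\Omega,\mathcal F,\mathbb P)$, all of whose paths we take to be continuous with $B_0=0$. The map $F\colon\mathbb C\to\mathbb C$ is locally Lipschitz and satisfies $F(z)=\mathcal O(|z|^{n-1})$ at infinity.

Herzog and Mattingly \cite{HM1,HM2} proved that noise stabilizes this equation. If $\sigma>0$ and $F$ is a polynomial in $z$ and $\overline z$, then the solution from any given point is almost surely global, and there is an invariant probability measure. Leimbach and Scheutzow \cite{LS17} proved that, nevertheless, some random initial conditions lead to explosion. The equation is then \emph{complete} but not \emph{strongly complete}. Other examples of this phenomenon are given in \cite{Elw78,LS11,CES26}.

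The proof in \cite{LS17}, which is the only one we know of, runs forwards in time. A Gronwall--Bihari argument shows that trajectories which remain in a cone explode. A stopping time argument shows that a trajectory far enough from the real axis cannot come back to it inside the cone. This is used to separate the initial conditions which exit through the upper side from those which exit through the lower side, and connectedness yields one which does not exit. We integrate backwards instead. All the trajectories we consider then stay in the cone, so there are no exits to analyse, and a single inequality controls both their size and their direction.

The cone, the time scale $x_0^{1-n}$ and the use of a pathwise continuity argument are taken from \cite{LS17}. The other tools are classical. Subtracting additive noise is standard, see for instance \cite[Section 3.3]{CHJ13}, and backward integration is a familiar way to construct stable manifolds. The substitution $u\mapsto u^{1-n}$ is the usual one for Bernoulli equations. An inversion which turns explosion into hitting the origin also underlies Elworthy's example \cite{Elw78}.

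\section{Transformation into an ordinary differential equation}\label{sec:ode}

Fix $\omega\in\Omega$ and put $m\coloneqq n-1$. A path $Z$ solves \eqref{eq:sde} if and only if $U\coloneqq Z-\sigma B$ solves
\begin{equation}\label{eq:ode}
\dot U_t=f(t,U_t),\qquad f(t,u)\coloneqq(u+\sigma B_t)^n+F(u+\sigma B_t).
\end{equation}
Since $B$ is bounded on $[0,1]$, we have $f(t,u)/u^n\to1$ as $|u|\to\infty$, uniformly in $t\in[0,1]$. Choose $\rho=\rho(\omega)\ge1$ such that $|f(t,u)/u^n-1|\le\frac12$ for $|u|>\rho$ and $t\in[0,1]$. By the chain rule, every solution of \eqref{eq:ode} satisfies
\begin{equation}\label{eq:speed}
\Bigl|\frac{\dd}{\dd t}U_t^{-m}+m\Bigr|
=m\,\Bigl|\frac{f(t,U_t)}{U_t^n}-1\Bigr|\le\frac m2
\qquad\text{if }|U_t|>\rho,\ t\in[0,1].
\end{equation}

\section{Setting and main result}

The function $f$ is continuous, and it is Lipschitz in $u$ on bounded sets of $(t,u)$. We use the following textbook facts about such equations \cite[Theorems II.1.1, II.3.1 and V.2.1]{Har64}, setting $B_t=0$ for $t<0$.
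\begin{itemize}
\item For each $(s,u)$ there is a unique maximal solution with value $u$ at time $s$. Its modulus tends to infinity at any finite endpoint of its interval of existence.
\item Its value at time $t$ is defined on an open set of triples $(t,s,u)$ and is continuous there.
\end{itemize}

Let $U_t(z)$, $0\le t<\ee(z)$, be the maximal solution with $U_0(z)=z$. The local stochastic flow of \eqref{eq:sde}, started at time $0$, is $\phi_t(z)=U_t(z)+\sigma B_t$, and its first component is $\phi^{(1)}_t(z)=\re\phi_t(z)$. Suprema over $t$ are understood to be restricted to $0\le t<\ee(z)$. We identify $\mathbb C$ with $\mathbb R^2$ and define, for $x_0>0$,
\[
\II\coloneqq\{x_0\}\times\Bigl[-x_0\tan\frac{\pi}{2n},\,x_0\tan\frac{\pi}{2n}\Bigr],
\qquad T_0\coloneqq\frac{2}{m\,x_0^{m}}.
\]

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[i)] For every $T\in(0,\infty)$,
\[
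\lim_{x_0\to\infty}\mathbb P\Bigl(\sup_{z\in\II}\,\sup_{t\le T}\phi^{(1)}_t(z)=\infty\Bigr)=1.
\]
\item[ii)] For every $\omega$ and every $x_0\ge5\rho(\omega)$ there is a point $z\in\II$ such that $\ee(z)\le T_0$ and $\phi^{(1)}_t(z)\to\infty$ as $t\uparrow\ee(z)$.
\end{itemize}
\end{theorem}

\begin{remark}
Part i) is the main theorem of \cite{LS17}, where it is stated for some $T$. Part ii) shows that a single trajectory makes the supremum infinite, and so gives the almost sure blow-up obtained there. The event in i) is measurable, since by continuity the supremum may be taken over a countable dense set of pairs $(t,z)$.
\end{remark}

\section{Heuristic idea}

The segment $\II$ is the cross-section at $\re u=x_0$ of the closed cone
\[
\cone\coloneqq\Bigl\{re^{i\theta}\colon r\ge0,\ |\theta|\le\frac{\pi}{2n}\Bigr\}.
\]
For $\dot u=u^n$, the positive real axis repels nearby trajectories, which makes it hard to aim from $\II$ at a distant point $R$ of this axis. In reversed time the axis attracts. Moreover, $u^{-m}$ moves at constant speed $m$, so the time needed to come down from $R$ to $x_0$ is bounded independently of $R$. By \eqref{eq:speed}, the perturbed equation should behave in the same way.

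We therefore require $U_s=R$ and watch the initial value $U_0$ as the arrival time $s$ increases. It starts at $R$ and should travel down the cone past $x_0$. On its way it has to cross $\II$.

\section{An auxiliary result and proof of Theorem \ref{thm:main}}

We fix $\omega\in\Omega$ and $x_0\ge5\rho(\omega)$. In particular $T_0<1$.

\subsection{Backward bound}

\begin{lemma}\label{lem:back}
Let $R>x_0$ and $s\in[0,T_0]$. The solution of \eqref{eq:ode} with $U_s=R$ exists on $[0,s]$. For all $t\in[0,s]$ we have $U_t\in\cone$ and
\begin{equation}\label{eq:disc}
\bigl|U_t^{-m}-a_t\bigr|\le\frac{a_t}{2},\qquad\text{where }a_t\coloneqq R^{-m}+m(s-t).
\end{equation}
\end{lemma}

\begin{proof}
Follow the solution from time $s$ towards time $0$, as long as it exists and $|U_t|>\rho$. Integrating \eqref{eq:speed} over $[t,s]$ gives \eqref{eq:disc} for these $t$. Since $R^{-m}\le a_t\le3x_0^{-m}$, we obtain $\frac12R^{-m}\le|U_t|^{-m}\le\frac92x_0^{-m}$, and hence
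\[
\rho<\tfrac29x_0\le|U_t|\le2R.
\]
So the solution can neither explode nor reach the circle $|u|=\rho$. It therefore exists, and satisfies \eqref{eq:disc}, on all of $[0,s]$.

Let $\theta_t$ be the continuous argument of $U_t$ with $\theta_s=0$. By \eqref{eq:disc}, $m\theta_t$ is always within $\arcsin\frac12=\frac\pi6$ of a multiple of $2\pi$. By continuity this multiple is $0$. Thus $|\theta_t|\le\frac{\pi}{6(n-1)}\le\frac{\pi}{2n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

i) Let $R>x_0$. For $s\in[0,T_0]$, let $\gamma(s)$ be the value at time $0$ of the solution in Lemma \ref{lem:back}. Then $\gamma$ is a continuous curve in $\cone$. It starts at $\gamma(0)=R>x_0$, and $|\gamma(T_0)|<x_0$ because \eqref{eq:disc} gives
\[
|\gamma(T_0)|^{-m}>\tfrac12mT_0=x_0^{-m}.
\]
By the intermediate value theorem, $\re\gamma(s_R)=x_0$ for some $s_R\in[0,T_0]$. The point $z_R\coloneqq\gamma(s_R)$ then lies in $\II$, and
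\[
\phi_{s_R}(z_R)=R+\sigma B_{s_R}.
\]
Since $R$ is arbitrary and $B$ is bounded on $[0,1]$, it follows that
\[
\sup_{z\in\II}\,\sup_{t\le T_0}\phi^{(1)}_t(z)=\infty.
\]
As $T_0\to0$ for $x_0\to\infty$, every $\omega$ belongs to the event in i) for all sufficiently large $x_0$. Dominated convergence proves i).

\medskip\noindent
ii) By compactness, $(s_R,z_R)\to(s,z)\in[0,T_0]\times\II$ along some sequence $R\to\infty$. We have $\ee(z)\le s$, for otherwise $R=U_{s_R}(z_R)$ would converge to $U_s(z)$. Hence $|U_t(z)|\to\infty$ as $t\uparrow\ee(z)$. If $t<\ee(z)$, then eventually $t<s_R$, so $U_t(z)=\lim U_t(z_R)\in\cone$ by Lemma \ref{lem:back}. Since $\re u\ge|u|/\sqrt2$ on $\cone$, we conclude that $\phi^{(1)}_t(z)\to\infty$ as $t\uparrow\ee(z)$. \qed

\begin{remark}
The growth of $F$ and the size of the noise entered only through the limit $f(t,u)/u^n\to1$ in Section \ref{sec:ode}. The same proof therefore works for every locally Lipschitz $F$ with $F(z)=o(|z|^n)$. As in \cite{LS17}, $B$ may be replaced by any process with continuous paths starting at $0$.
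\end{remark}

\end{document}
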